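# Stabilization of two-dimensional gap solitons by motion in spin-orbit-coupled systems with Zeeman splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional (2D) gap solitons in the binary Bose-Einstein condensate with spin-orbit coupling, Zeeman splitting, contact interactions and negligible kinetic energy. Simulations of quiescent solitons have shown that they are stable only if the ratio $\gamma$ of the cross- and self-interaction is below $\approx0.77$, which excludes the natural value $\gamma=1$. We prove that motion removes this restriction. Solitons are constructed near the edge of the bandgap, and an explicit criterion is derived for their spectral stability against arbitrary perturbations. Stable solitons exist for every $\gamma>-1$. At $\gamma=1$ they are stable if the velocity exceeds $\approx0.33$ of the limit velocity, and unstable below this value. Above $\approx0.45$ of the limit velocity they are stable for all $\gamma\ge0$. For quiescent solitons near the edge with $\gamma\ge0$, the Vakhitov-Kolokolov criterion is proved to be necessary and sufficient. The critical ratio at the edge is found in closed form, and is $\approx0.737$.

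## I. Introduction

Spin-orbit (SO) coupling in Bose-Einstein condensates [1] can protect two-dimensional (2D) solitons from the collapse caused by cubic attraction [2]. If the coupling dominates over the kinetic energy, the Zeeman splitting opens a finite bandgap, and the Gross-Pitaevskii equations (GPEs) reduce to a nonlinear Dirac system. Li *et al.* [3] found stable 2D solitons in this gap with the help of dipole-dipole forces.

Sakaguchi and Malomed [4] then showed by simulations that contact interactions suffice, if the ratio of the cross- and self-interaction is $\gamma<\gamma_{\max}\approx0.77$. In their simulations the stability boundary of the quiescent semi-vortices followed the Vakhitov-Kolokolov (VK) criterion [5], and it reached the top of the gap at $\gamma=\gamma_{\max}$. The value $\gamma=1$, which is typical for two hyperfine states of one atom, was thus left without stable solitons. The effect of motion on the stability was posed in Ref. [4] as an open question. In related models which keep the kinetic energy, semi-vortices persist only *below* a critical velocity [2,6].

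Other work on the stability of 2D Dirac solitons includes numerical studies of the Lorentz-invariant Soler model, $\gamma=-1$ [7], and of quiescent solitons with asymmetric nonlinearity [8]. The closest rigorous result is due to Boussaïd and Comech [9]. They proved spectral stability of small solitons in the Soler model, under spectral hypotheses checked numerically. Their proof relies on a special symmetry of that model, which is absent at $\gamma\ne-1$.

Here we prove that stable 2D gap solitons exist for all $\gamma>-1$, provided that they move fast enough. We also prove the stability of quiescent solitons near the edge for $0\le\gamma<\gamma_{\max}$, and find $\gamma_{\max}$ exactly. We follow Ref. [9] in treating separately the eigenfrequencies near zero and near the embedded thresholds. Applying a Lorentz boost to a non-invariant system is an idea from the theory of Bragg solitons [10]. Corrections to the Townes norm were used to decide band-edge stability in lattices in Ref. [11]. No simulations are used below.

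Section II introduces the model and states the criterion. The solitons are constructed in Section III, and the criterion is proved in Section IV. The stability regions are derived in Section V, and Section VI concludes the paper.

## II. The Gross-Pitaevskii equations

### A. The model and the rest frame

With the Zeeman splitting scaled to 1, the system of Ref. [4] is

$$
\begin{aligned}
i\partial_t\Phi_+&=\partial\Phi_-+\Phi_+-(g|\Phi_+|^2+\gamma|\Phi_-|^2)\Phi_+,\\
i\partial_t\Phi_-&=-\bar\partial\Phi_+-\Phi_--(\gamma|\Phi_+|^2+g|\Phi_-|^2)\Phi_-,
\end{aligned}\tag{1}
$$

where $\partial=\partial_x-i\partial_y$, and a bar denotes complex conjugation. The substitution $\Phi_\pm\to\bar\Phi_\mp$ reverses the signs of $g$ and $\gamma$. Leaving aside the Soler model, we may therefore assume $g+\gamma>0$.

The linear part of Eq. (1) is the Dirac operator $D=-i\alpha_1\partial_x-i\alpha_2\partial_y+\sigma_3$, where $\alpha_1=-\sigma_2$, $\alpha_2=\sigma_1$ and $\sigma_j$ are the Pauli matrices. The nonlinear terms derive from the density $\frac14(g+\gamma)\rho^2+\frac14(g-\gamma)s^2$, with $\rho=\Phi^\dagger\Phi$ and $s=\Phi^\dagger\sigma_3\Phi$.

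We look for solitons $\Phi=e^{-i\mu t}\phi(x-ct,y)$ with $0\le c<1$. Their bandgap is $|\mu|<1/\Gamma$, where $\Gamma=(1-c^2)^{-1/2}$. Define

$$
d=2g-(g-\gamma)c^2,\qquad b=\frac{g+\gamma}{d},\qquad \beta=bc,\qquad
\gamma_c=b(2+c^2)-1=\frac{2(\gamma+gc^2)}{d}.\tag{2}
$$

We assume $d>0$. This holds for all $c$ if $g>0$, and for $c$ close to 1 in any case. Set

$$
\Phi=\Gamma^{-1}\sqrt{2/d}\;B\,\Psi(t',x',y),\qquad t'=\Gamma(t-cx),\qquad x'=\Gamma(x-ct),
$$

with $B=\exp(\frac12\alpha_1\operatorname{artanh}c)$. One has $B^2=\Gamma(1+c\alpha_1)$, $B\alpha_1B=\Gamma(c+\alpha_1)$, $B\alpha_2B=\alpha_2$ and $B\sigma_3B=\sigma_3$. Hence Eq. (1) becomes

$$
i\partial_{t'}\Psi=D\Psi-\frac{\partial\,\mathcal U}{\partial\bar\Psi},\qquad
\mathcal U(\Psi)=\frac b2(\rho+cj)^2+\frac{1-b}{2}s^2,\tag{3}
$$

where $\rho$ and $s$ now refer to $\Psi$, and $j=-2\,\mathrm{Im}(\bar\Psi_+\Psi_-)$. The moving soliton is a stationary state $\Psi=e^{-i\omega t'}\psi(x',y)$ with $\omega=\Gamma\mu$.

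The distance from the top of the gap is measured by $\epsilon^2=(1-\omega)/(1+\omega)$. We put $\kappa=\sqrt{1-\omega^2}$, $T=\mathrm{diag}(1,\epsilon)$, $E=T^2$, and

$$
\Psi=\sqrt{1-\omega}\,e^{-i\omega t'}\,TW(\tau,\xi),\qquad \xi=\kappa(x',y),\qquad \tau=(1-\omega)t'.\tag{4}
$$

The spinor $W=(U,V)$ then obeys, exactly,

$$
iE\,\partial_\tau W=DW-\frac{\partial}{\partial\bar W}\,\mathcal U(TW).\tag{5}
$$

From now on, derivatives and integrals refer to $\xi$ unless stated otherwise. We write $r=|\xi|$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ product and norm.

### B. The stability criterion

Let $R(r)>0$ be the Townes profile, $\nabla^2R=R-R^3$, and let

$$
M=\int R^2,\qquad I=\frac1M\int R^2|\nabla R|^2,\qquad X=\frac1M\int r^2R^2 .
$$

The stability is governed by the sign of

$$
\boxed{\;\Delta=1-I\gamma_c+(6-I)\beta^2.\;}\tag{6}
$$

A soliton is called *stable* if the linearization of Eq. (1), in the coordinates $(x-ct,y,t)$, has only real frequencies in its $L^2$ spectrum. No symmetry is imposed on the perturbations.

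**Theorem.** *Let $g+\gamma>0$, $0\le c<1$ and $d>0$. For all sufficiently small $\epsilon>0$, Eq. (1) has a smooth, exponentially localized soliton with velocity $c$ and $\mu=\sqrt{1-c^2}\,(1-\epsilon^2)/(1+\epsilon^2)$. At $c=0$ it is the semi-vortex. It has the following properties.*

*(i) If $\Delta<0$, it is unstable. It has a purely growing mode with the rate $8\epsilon^3\sqrt{(1-c^2)|\Delta|/X}\,[1+O(\epsilon)]$.*

*(ii) If $\Delta>0$, and either $\gamma+gc^2>0$ or $\gamma=c=0$, it is stable.*

*(iii) If $\Delta>0$ and $\gamma+gc^2\le0$, any growth rate is $O(\epsilon^n)$ for every $n$.*

*(iv) Let $c=0$ and $g=1$, and let $\gamma$ range over a bounded subset of $[0,\infty)$. For $\epsilon$ below a bound independent of $\gamma$, the soliton is stable if and only if its norm satisfies $dN/d\mu\le0$.*

The proofs use only the inequalities $1<I<2$, derived below. Decimal values follow from the known integrals $M\approx11.70$ and $\int R^6\approx6.07M$ [12], which give $I\approx1.357$.

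## III. Two-dimensional gap solitons near the edge of the bandgap

### A. The Townes profile

Write $R_j=\partial R/\partial\xi_j$, $\Lambda=R+\xi\cdot\nabla R$, and

$$
L_-=1-\nabla^2-R^2,\qquad L_+=1-\nabla^2-3R^2 .
$$

We use the following known facts [13]. The operator $L_-$ is nonnegative, with the kernel spanned by $R$. The kernel of $L_+$ is spanned by $R_1$ and $R_2$, and $\langle f,L_+f\rangle\ge0$ whenever $f\perp R$. The equation for $R$ also gives

$$
L_-R_j=2R^2R_j,\quad L_-(\xi_jR)=-2R_j,\quad L_+\Lambda=-2R,\quad L_-(r^2R)=-4\Lambda,\tag{7}
$$

$$
\int|\nabla R|^2=M,\qquad \int R^4=2M,\qquad \int R^6=(3I+2)M .
$$

By Eq. (7), $\langle R_1,L_-R_1\rangle=IM$, $\langle\xi_1R,L_-\xi_1R\rangle=M$ and $\langle R_1,L_-\xi_1R\rangle=-M$. The Cauchy-Schwarz inequality for the form $L_-$ yields $I\ge1$.

Next, with $a=R_1/R$, we have $IM=\int R^2|\nabla a|^2$ and also $IM=-\frac12\int R^4\partial_1a$. The Cauchy-Schwarz inequality now yields $4IM\le\int R^6$, that is, $I\le2$. Equality in either bound would make $R$ a Gaussian, so

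$$
1<I<2.\tag{8}
$$

### B. Existence of the solitons

Stationary solutions of Eq. (5) are critical points of

$$
S_\epsilon(W)=\langle W,DW\rangle-\int\mathcal U(TW).
$$

At $\epsilon=0$ the stationary equations are $V=-\bar\partial U$ and $U-\nabla^2U=|U|^2U$. They are solved by $W_0=(R,-\bar\partial R)$.

Let $\mathcal F(W,\epsilon)$ be the right-hand side of Eq. (5), and let $Y_n$ be the space of $W$ with $e^{\sqrt{1+r^2}/2}W\in H^n$. Since $D^{-1}=D(1-\nabla^2)^{-1}$, the operator $D$ is an isomorphism $Y_{n+1}\to Y_n$. Thus $\mathcal F$ is a polynomial map $Y_3\to Y_2$, and its derivative at $(W_0,0)$ is a symmetric Fredholm operator of index zero. Eliminating $V$ reduces this derivative to $L_\pm$. Its kernel is therefore spanned by $iQ_jW_0$, $j=0,1,2$, where $Q_0=1$ and $Q_{1,2}=-i\partial_{1,2}$.

The implicit function theorem gives a locally unique solution of

$$
\mathcal F(W,\epsilon)=\sum_j\lambda_j\,iQ_jW_0,\qquad \mathrm{Im}\int RU=\mathrm{Re}\int R_1U=\mathrm{Re}\int R_2U=0,
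$$

with real $\lambda_j$. It is analytic in $\epsilon$, $b$ and $c$. Phase and translation invariance of $S_\epsilon$ give $\mathrm{Re}\langle iQ_jW,\mathcal F\rangle=0$, which forces $\lambda_j=0$.

We have obtained a soliton $W_\epsilon$. Iterating its equation shows that it is analytic in $\epsilon$ with values in every $Y_n$. At $c=0$, uniqueness makes it invariant under rotations, so it is the semi-vortex.

### C. The norm and momentum

Put $J=-2\,\mathrm{Im}(\bar UV)$. Then $S_\epsilon=S_0+\epsilon S_1+\epsilon^2S_2+O(\epsilon^3)$, with

$$
S_1=-\beta\int|U|^2J,\qquad S_2=-\int\Big[(2b-1)|U|^2|V|^2+\tfrac12bc^2J^2\Big].
$$

Up to terms $O(\epsilon^2)$, the stationary equations read

$$
U+\partial V=|U|^2U+\epsilon\beta\,(UJ+i|U|^2V),\qquad V+\bar\partial U=i\epsilon\beta|U|^2U .
$$

At $W_0$ we have $J=2RR_2$. For the first correction $W^{(1)}$, elimination of $V$ gives $L_+\mathrm{Re}\,U^{(1)}=0$ and $L_-\mathrm{Im}\,U^{(1)}=-4\beta R^2R_1$. By Eq. (7),

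$$
U^{(1)}=-2i\beta R_1,\qquad V^{(1)}=i\beta\,(2\bar\partial R_1+R^3).\tag{9}
$$

Further, $S_0(W_0)=M$, $S_1(W_0)=0$ and $S_2(W_0)=-\gamma_cIM$. The remaining second-order contribution to the critical value is

$$
\begin{aligned}
\tfrac12S_1'(W_0)W^{(1)}&=-\beta\,\mathrm{Re}\int\Big[\bar U^{(1)}R^2(3R_2-iR_1)-i\bar V^{(1)}R^3\Big]\\
&=-\beta^2\int\big(2R^2R_1^2-2R^3\partial_1R_1-R^6\big)=-\beta^2(I-2)M .
\end{aligned}
$$

Hence the critical value is

$$
S=M\,[1-K\epsilon^2+O(\epsilon^3)],\qquad K=I\gamma_c+(I-2)\beta^2 .
$$

Let $N=\int|\psi|^2dx'dy$ and $P_j=\mathrm{Im}\int\psi^\dagger\partial_j\psi\,dx'dy$ be the norm and momentum in the unscaled rest frame. By Eq. (4),

$$
N=\frac{\langle W,EW\rangle}{1+\omega},\qquad P_j=\epsilon\langle W,EQ_jW\rangle\quad(j=1,2).\tag{10}
$$

The unscaled action equals $\epsilon^2S$, and its derivative with respect to $\omega$ is $-N$. Using $d\epsilon^2/d\omega=-\frac12(1+\epsilon^2)^2$ and Eq. (9), we find

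$$
N=M\big[\tfrac12+(1-K)\epsilon^2\big]+O(\epsilon^3),\qquad P_1=2\beta M\epsilon^2+O(\epsilon^3),\qquad P_2=O(\epsilon^3).\tag{11}
$$

The remainders are analytic in $\epsilon$, so they may be differentiated. Note that $\Delta=1-K+4\beta^2$.

## IV. The spectrum of small perturbations

### A. The linearized equations

Substitute $W=W_\epsilon+p\,e^{-i\nu\tau}+\bar q\,e^{i\bar\nu\tau}$ in Eq. (5). For $w=(p,q)=(p_1,p_2,q_1,q_2)$, linearization gives

$$
\mathcal Lw=\nu\Sigma Ew,\qquad \mathcal L=\begin{pmatrix}D&0\\0&\bar D\end{pmatrix}-T\mathcal VT,\qquad
\mathcal V=\begin{pmatrix}\mathcal U_{\bar\Psi\Psi}&\mathcal U_{\bar\Psi\bar\Psi}\\ \mathcal U_{\Psi\Psi}&\mathcal U_{\Psi\bar\Psi}\end{pmatrix}_{\Psi=TW_\epsilon}.\tag{12}
$$

Here $\Sigma(p,q)=(p,-q)$, and $T$ and $E$ act on both $p$ and $q$. The matrix $\mathcal V$ is Hermitian. Together with its derivatives it is $O(e^{-r})$, and it differs from its value at $\epsilon=0$ by $O(\epsilon e^{-r})$. At $\epsilon=0$, its $(p_1,q_1)$ block is $R^2\begin{pmatrix}2&1\\1&2\end{pmatrix}$, and its $(q_2,q_2)$ entry is $\gamma_cR^2$.

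In either reference frame the potential is a relatively compact perturbation of a self-adjoint operator, so the nonreal spectrum consists of eigenvalues. Since $\mathcal L$ is self-adjoint, an eigenfunction with nonreal $\nu$ satisfies

$$
\langle w,\mathcal Lw\rangle=\langle w,\Sigma Ew\rangle=0.\tag{13}
$$

The map $\mathcal C(p,q)=(\bar q,\bar p)$ commutes with $\mathcal L$ and anticommutes with $\Sigma$. It sends $\nu$ to $-\bar\nu$.

For nonreal $\nu$ and $\chi=Tw$, Eq. (12) is equivalent to

$$
\chi=\mathcal G\mathcal V\chi,\qquad \mathcal G=\mathrm{diag}\big(G(\nu),\tilde G(-\nu)\big),\tag{14}
$$

$$
G(\nu)=(T^{-1}DT^{-1}-\nu)^{-1}=\begin{pmatrix}1+\epsilon^2\nu&\epsilon\partial\\-\epsilon\bar\partial&\epsilon^2(\nu-1)\end{pmatrix}\mathcal R\big(z(\nu)\big).\tag{15}
$$

Here $\mathcal R(z)=(-\nabla^2-z)^{-1}$, $z(\nu)=(\nu-1)(1+\epsilon^2\nu)$, and $\tilde G$ is $G$ with $\partial$ and $\bar\partial$ interchanged.

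We must check that the boost preserves stability. Since $t=\Gamma(t'+cx')$, a mode of the original problem with frequency $\nu_{\rm lab}$ corresponds to a solution of Eq. (12) with

$$
\nu_{\rm lab}=(1-\omega)\nu/\Gamma.\tag{16}
$$

Apart from bounded invertible factors, the two profiles differ by the factor $e^{-i\epsilon c\nu\xi_1}$.

The kernel of $G(\nu)$ decays at the rate $\mathrm{Re}\sqrt{-z}$, and

$$
2\big(\mathrm{Re}\sqrt{-z}\big)^2=|z|-\mathrm{Re}\,z\ge2\epsilon^2(\mathrm{Im}\,\nu)^2 .
$$

As $c<1$, the operator $\mathcal G$ is a bounded inverse on every space $e^{\vartheta\xi_1}L^2$ with $|\vartheta|\le c\epsilon|\mathrm{Im}\,\nu|$. Multiplication by $\mathcal V$ permits a change of $\vartheta$ by any amount up to 1. Iterating Eq. (14) therefore shows that a solution lying in one of these spaces lies in all of them. Thus Eq. (16) is a one-to-one correspondence between the nonreal eigenvalues in the two frames.

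### B. The location of complex eigenfrequencies

Let $\|f\|_\pm=\|(1+r^2)^{\pm1}f\|$. Agmon's estimate [14] states that

$$
\|\nabla^n\mathcal R(z)f\|_-\le C|z|^{(n-1)/2}\|f\|_+,\qquad n=0,1,\quad |z|\ge1,\quad z\notin[0,\infty).\tag{17}
$$

For bounded $z$ we use the kernel $(2\pi)^{-1}K_0(\sqrt{-z}\,|\xi-\xi'|)$ of $\mathcal R$, and write

$$
\mathcal R(z)f=\ell(z)\int f+\mathcal R_0(z)f,\qquad \ell(z)=-\frac1{2\pi}\ln\sqrt{-z}.\tag{18}
$$

The kernel of $\mathcal R_0$ is bounded by $C(1+|\ln|\xi-\xi'||)$. Hence $\mathcal R_0$ is a Hilbert-Schmidt operator from $\|\cdot\|_+$ to $\|\cdot\|_-$. It is continuous in $\sqrt{-z}$ up to the imaginary axis, including the origin. The kernel of $\nabla\mathcal R$ is bounded by $C(1+|\xi-\xi'|^{-1})$, so $\nabla\mathcal R$ is uniformly bounded between the same spaces.

Put $a_1=|\nu-1|$ and $a_2=|\nu+\epsilon^{-2}|$. Then $|z|=\epsilon^2a_1a_2\ge\frac12\min(a_1,a_2)$ and $\epsilon^2|a_1-a_2|\le2$. For $a_1,a_2\ge2$, Eqs. (15) and (17) give

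$$
\|G(\nu)f\|_-\le C\big(\epsilon+a_1^{-1/2}+a_2^{-1/2}\big)\|f\|_+ .\tag{19}
$$

Equation (14) has only the zero solution when $\mathcal G$ is small. Consequently there is a constant $C_0$ such that, for small $\epsilon$, every nonreal eigenvalue lies within $C_0$ of $0$ or of $\pm\epsilon^{-2}$. The points $\pm\epsilon^{-2}$ are the embedded thresholds. They are known to produce oscillatory instabilities of 1D gap solitons [15].

### C. Eigenfrequencies near the embedded thresholds

By symmetry it suffices to take $\nu=\epsilon^{-2}+\zeta$ with $|\zeta|\le C_0$. Put $\eta=\epsilon^2(\nu+1)=1+O(\epsilon^2)$, and let $z$ now stand for $z(-\nu)=\eta\zeta$. By Eq. (19), $G(\nu)=O(\epsilon)$. By Eqs. (15) and (18), all entries of $\tilde G(-\nu)$ except the last one are $O(\epsilon)$ too. If $\mathsf e$ is the unit vector of the component $q_2$, this means

$$
\mathcal G=-\eta\,\mathsf e\,\mathcal R(z)\,\mathsf e^\dagger+\mathcal G_1,\qquad \|\mathcal G_1f\|_-\le C\epsilon\|f\|_+ .\tag{20}
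$$

A nonzero solution of Eq. (14) thus has the form $\chi=(1-\mathcal G_1\mathcal V)^{-1}\mathsf e\,\varphi$. We normalize it by $\|\varphi\|_-=1$, and obtain

$$
\varphi=-\mathcal R(z)f,\qquad f=\eta\,\mathsf e^\dagger\mathcal V(1-\mathcal G_1\mathcal V)^{-1}\mathsf e\,\varphi=\gamma_cR^2\varphi+O(\epsilon),\tag{21}
$$

with the error measured in $\|\cdot\|_+$.

*There are no such eigenvalues if $\gamma_c>0$.* Suppose that they exist along a sequence $\epsilon\to0$. By Eq. (18), $\ell\int f$ is bounded and the functions $\mathcal R_0f$ are precompact. Along a subsequence, $z\to z_*$ and $\varphi\to\varphi_*\ne0$ in $\|\cdot\|_-$, with

$$
(-\nabla^2+\gamma_cR^2)\varphi_*=z_*\varphi_* .
$$

There are three possibilities.

1. If $z_*\notin[0,\infty)$, then $\varphi_*\in L^2$. This is impossible, as the operator is self-adjoint and nonnegative.
2. If $z_*>0$, then $\varphi_*=-\mathcal R(z_*\pm i0)\gamma_cR^2\varphi_*$. For a real, exponentially decaying potential this equation has only the zero solution, by the Agmon-Kato theorem [14].
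3. If $z_*=0$, then $\ell\to\infty$, so $\int R^2\varphi_*=0$. Hence $\varphi_*$ is a constant plus the logarithmic potential of an exponentially localized density with zero integral. It is bounded, and $\nabla\varphi_*=O(r^{-2})$. Integration by parts gives $\int(|\nabla\varphi_*|^2+\gamma_cR^2|\varphi_*|^2)=0$, so $\varphi_*=0$.

Each case is a contradiction.

*There are none if $c=0$, $g=1$ and $\gamma\ge0$, uniformly for bounded $\gamma$.* The previous argument allows $\gamma$ to vary along the sequence, so it remains to treat $\gamma\to0$, including $\gamma\equiv0$. Here $\mathcal V\mathsf e=O(\gamma+\epsilon^2)$ and $\mathsf e^\dagger\mathcal V\mathsf e=\gamma|U|^2+2\epsilon^2|V|^2$. Therefore

$$
f=(\gamma R^2+2\epsilon^2|\nabla R|^2)\varphi+o(\gamma+\epsilon^2).
$$

By Eq. (18), $\varphi$ tends to a nonzero constant along a subsequence, and $(\gamma+2\epsilon^2)M\ell\to-1$. This is impossible, because $\mathrm{Re}\,\ell$ is bounded from below.

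*For any $\gamma_c$, such eigenvalues have $\mathrm{Im}\,\nu=O(\epsilon^n)$ for every $n$.* The eigenfunction belongs to all $H^n$ by ellipticity. The operators in Eq. (20) commute with derivatives, and $\nabla\mathcal R$ is bounded. Hence

$$
\|\nabla^n\chi\|_-\le C\epsilon\|\nabla^n\chi\|_-+C_n\sum_{k<n}\|\nabla^k\chi\|_- .
$$

By induction, $\|\mathcal V\chi\|_{H^n}\le C_n\|\chi\|$.

The operator $G(\nu)$ is the resolvent of a Hermitian Fourier multiplier, whose eigenvalues $\lambda$ solve $z(\lambda)=k^2$. For $|k|\le1/\epsilon$ they are smaller than $\frac23\epsilon^{-2}$, so $G(\nu)=O(\epsilon^2)$ there. For $|k|>1/\epsilon$ we use the bound $1/|\mathrm{Im}\,\nu|$. This gives

$$
\|Tp\|\le\Big(C\epsilon^2+\frac{C_n\epsilon^n}{|\mathrm{Im}\,\nu|}\Big)\|\chi\| .
$$

On the other hand, Eq. (13) says that $\|Tp\|=\|Tq\|=\|\chi\|/\sqrt2$. The claim follows.

### D. Bounded eigenfrequencies

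We next show that bounded nonreal eigenvalues must tend to zero. Suppose that $\nu\to\nu_*\ne0$ along a sequence $\epsilon\to0$. Normalize the eigenfunctions by $\|p_1\|_{H^1}^2+\|q_1\|_{H^1}^2=1$. The second and fourth rows of Eq. (12) give $p_2=-\bar\partial p_1+O(\epsilon)$ and $q_2=-\partial q_1+O(\epsilon)$ in $L^2$. Since

$$
\langle p,Dp\rangle=\|p_1\|_{H^1}^2-\|p_2+\bar\partial p_1\|^2,
$$

and similarly for $q$, Eq. (13) becomes

$$
\int R^2\big(2|p_1|^2+2|q_1|^2+2\,\mathrm{Re}\,\bar p_1q_1\big)=1+O(\epsilon).
$$

Pass to weak $H^1$ limits of $p_1$ and $q_1$. The integral converges, so the limit is nonzero, while the $H^1$ norm cannot increase. For the limits $f=p_1+q_1$ and $h=p_1-q_1$ we obtain

$$
L_+f=\nu_*h,\qquad L_-h=\nu_*f,\qquad \langle f,L_+f\rangle+\langle h,L_-h\rangle\le0 .
$$

The second equation gives $f\perp R$, so both quadratic forms are nonnegative. Thus $L_-h=0$. It follows that $f=0$ and then $h=0$, which is a contradiction.

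### E. Eigenfrequencies near zero

The vectors $e_j=(Q_jW_\epsilon,-\overline{Q_jW_\epsilon})$, $j=0,1,2$, lie in the kernel of $\mathcal L$. At $\epsilon=0$, zero is an isolated eigenvalue of multiplicity three, so they span the kernel for small $\epsilon$. Let $\Pi$ be the orthogonal projector onto its complement. The $Q_j$ commute and are self-adjoint, hence $\langle e_j,\Sigma Ee_k\rangle=0$.

Write $w=\sum_ka_ke_k+\Pi w$ and solve the $\Pi$-component of Eq. (12). A small $\nu\ne0$ is then an eigenvalue exactly when

$$
F(\nu,\epsilon)\equiv\det\mathcal A=0,\qquad
\mathcal A_{jk}=\big\langle\Sigma Ee_j,\,(\mathcal L-\nu\Pi\Sigma E)^{-1}\Sigma Ee_k\big\rangle ,
$$

where the inverse is taken on the range of $\Pi$. The function $F$ is analytic near $(0,0)$. Self-adjointness and the symmetry $\mathcal C$ give $F(\bar\nu,\epsilon)=F(-\bar\nu,\epsilon)=\overline{F(\nu,\epsilon)}$. So $F$ is a function of $\nu^2$ with real Taylor coefficients.

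*First let $\epsilon=0$.* Then $\mathcal L$ commutes with the parity map $\xi\to-\xi$, $(p_2,q_2)\to-(p_2,q_2)$. It follows that $\mathcal A_{01}=\mathcal A_{02}=0$. For $j,k=1,2$, Eq. (7) gives

$$
\mathcal A_{jk}(0,0)=2\langle R_j,L_-^{-1}R_k\rangle=\tfrac12M\delta_{jk}.
$$

The vector $h_0=\mathcal L^{-1}\Sigma Ee_0$ has $p_1=q_1=-\Lambda/2$. Since $\int R\Lambda=0$, the vector $\Sigma Eh_0$ is orthogonal to the kernel. In the Taylor series of $\mathcal A_{00}$, the first two coefficients, $\langle\Sigma Ee_0,h_0\rangle$ and $\langle h_0,\Sigma Eh_0\rangle$, vanish. The third one is

$$
\langle\Sigma Eh_0,\mathcal L^{-1}\Sigma Eh_0\rangle=\tfrac12\langle\Lambda,L_-^{-1}\Lambda\rangle=-\tfrac18\int r^2R\Lambda=\tfrac18MX .
$$

Therefore

$$
F(\nu,0)=\tfrac1{32}M^3X\nu^2+O(\nu^4).\tag{22}
$$

*Next let $\nu=0$.* Express the soliton of frequency $\omega+(1-\omega)\lambda$ in the variables (4) that belong to $\omega$. It solves $\mathcal F(W,\epsilon)=\lambda EW$. Differentiating at $\lambda=0$ gives $\mathcal L(\partial_\lambda W,\partial_\lambda\bar W)=\Sigma Ee_0$. Hence $\mathcal A_{j0}=\partial_\lambda\langle W,EQ_jW\rangle$, and Eqs. (10) and (11) yield

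$$
\begin{aligned}
\mathcal A_{00}&=\kappa^2\,dN/d\omega=-2M(1-K)\epsilon^2+O(\epsilon^3),\\
\mathcal A_{j0}&=\kappa\,dP_j/d\omega=-2\beta M\epsilon\,\delta_{j1}+O(\epsilon^2),\qquad j=1,2 .
\end{aligned}\tag{23}
$$

The remaining block is $\frac12M\delta_{jk}+O(\epsilon)$, and $\mathcal A$ is Hermitian. We obtain

$$
F(0,\epsilon)=-\tfrac12M^3(1-K+4\beta^2)\epsilon^2+O(\epsilon^3)=-\tfrac12M^3\Delta\,\epsilon^2+O(\epsilon^3).\tag{24}
$$

By Eq. (22) and the implicit function theorem, $F$ has exactly one root $\nu^2$ in a fixed neighborhood of zero. This root is real, its sign is opposite to that of $F(0,\epsilon)$, and

$$
\nu^2=\frac{16\Delta}{X}\,\epsilon^2+O(\epsilon^3).\tag{25}
$$

If $\Delta<0$, Eqs. (16) and (25) give statement (i). If $\Delta>0$, there are no nonreal eigenvalues near zero. By Sections IV B and IV D, only those near the embedded thresholds could remain. Section IV C then gives (ii) and (iii), since $\gamma_c$ has the sign of $\gamma+gc^2$.

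Finally, at $c=0$ rotational symmetry gives $P_j\equiv0$, and $\mu=\omega$. By Eq. (23), $F(0,\epsilon)$ has exactly the sign of $dN/d\mu$. All the estimates are uniform for bounded $\gamma\ge0$, which gives (iv). The theorem is proved.

## V. Stability regions of quiescent and moving solitons

In this section $g=1$ unless stated otherwise, and all statements refer to sufficiently small $\epsilon$.

### A. Quiescent solitons

At $c=0$ we have $\Delta=1-I\gamma$. The semi-vortices are stable for $0\le\gamma<\gamma_{\max}$ and unstable for $\gamma>\gamma_{\max}$, where

$$
\gamma_{\max}=\frac1I=\frac{3\int R^2}{\int R^6-\int R^4}\approx0.737 .\tag{26}
$$

This is the exact ratio at which the stability boundary meets the top of the gap. It corrects the numerical estimate $0.77$ of Ref. [4].

The expansion (11) can be compared with the solitons computed in that work. It gives $N\approx5.42$ at $\gamma=1$, $\mu=0.8135$, and $N\approx7.18$ at $\gamma=0$, $\mu=0.796$. The values reported there are $5.45$ and $7.075$.

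### B. Stabilization by motion

For equal self- and cross-interactions, $\gamma=1$, Eq. (6) reduces to $\Delta=1-I+2(3-I)c^2$. These solitons are unstable for $c<c_{\rm cr}$ and *stable* for $c_{\rm cr}<c<1$, where

$$
c_{\rm cr}=\sqrt{\frac{I-1}{6-2I}}\approx0.33 .\tag{27}
$$

The bounds (8) alone guarantee $0<c_{\rm cr}<1/\sqrt2$.

The VK slope at fixed velocity does not detect this transition. At $\gamma=1$ we have $K=I+2(I-1)c^2>1$, so $dN/d\omega>0$ for every $c$. The stabilization is due to the term $4\beta^2$ in Eq. (24), which reflects the coupling of the soliton's momentum to its width. This agrees with the general rule that stability of a multi-parameter family depends on the full matrix of derivatives of the conserved quantities [16].

For general $\gamma>-1$, introduce $u=bc^2$, which increases from 0 to 1 together with $c$. Since $2b=1+\gamma+(1-\gamma)u$,

$$
\Delta=1-I\gamma+\Big[3(1+\gamma)-\tfrac12I(5-\gamma)\Big]u+\tfrac12(6-I)(1-\gamma)u^2 .\tag{28}
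$$

At $u=1$ this equals $7-3I>0$, for every $\gamma$. There are three cases.

- For $\gamma>\gamma_{\max}$, the polynomial is negative at $u=0$, so it has exactly one root in $(0,1)$. This root defines $c_{\rm cr}(\gamma)$.
- For $\frac12\le\gamma\le\gamma_{\max}$, the constant term is nonnegative. The other two coefficients are positive by Eq. (8), so $\Delta>0$ for $u>0$.
- For $\gamma<\frac12$, note that $\Delta$ is affine in $I$. It equals $1+6\beta^2$ at $I=0$ and $(1-2\gamma)(1-u)^2+u^2$ at $I=2$. Hence $\Delta>0$.

The theorem therefore gives the following chart.

| Ratio $\gamma$ | Stable | Remaining velocities |
|---|---|---|
| $-1<\gamma<0$ | $\sqrt{-\gamma}<c<1$ | growth rates are $O(\epsilon^n)$ for every $n$ |
| $0\le\gamma<\gamma_{\max}$ | $0\le c<1$ | none |
| $\gamma=\gamma_{\max}$ | $0<c<1$ | $c=0$ is decided by the VK criterion |
| $\gamma>\gamma_{\max}$ | $c_{\rm cr}(\gamma)<c<1$ | unstable for $c<c_{\rm cr}(\gamma)$ |

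The critical velocity is bounded away from 1 uniformly in $\gamma$. Indeed, for any $g$ and $\gamma$,

$$
\Delta=1+I-I(2+c^2)\,b+(6-I)c^2b^2 .
$$

The discriminant of this polynomial in $b$ is negative when $c_0<c<1$, where

$$
c_0=\sqrt{A}-\sqrt{A-2}\approx0.45,\qquad A=\frac{(1+I)(6-I)}{I^2}.\tag{29}
$$

By Eq. (8), $A>3$, so $c_0<\sqrt3-1$. Thus velocities above $c_0$ give stable solitons for all attractive interactions, $g,\gamma\ge0$.

More generally, if $g+\gamma>0$, the conditions $d>0$ and $\gamma+gc^2>0$ hold for $c$ close to 1. The case $g+\gamma<0$ follows from the substitution $\Phi_\pm\to\bar\Phi_\mp$. Hence *Eq. (1) has stable 2D gap solitons whenever $g+\gamma\ne0$.*

## VI. Conclusion

The critical ratio of the cross- and self-interaction found in Ref. [4] limits only quiescent and slow solitons. Near the edge of the bandgap, the explicit quantity (6) decides the stability whenever $\gamma+gc^2>0$. It shows that sufficiently fast solitons are stable for every ratio $\gamma>-1$, including $\gamma=1$, where contact interactions had been found not to support stable 2D gap solitons. For quiescent solitons, the analysis gives the exact critical ratio (26), and proves that the VK criterion marks the stability boundary near the edge for $\gamma\ge0$.

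The results concern spectral stability within the model (1), in a neighborhood of the edge whose width we have not estimated. Nonlinear stability, and the extent of the stable moving families deeper in the gap, remain open. So does exact stability for $\gamma+gc^2<0$. There the operator $-\nabla^2+\gamma_cR^2$ has a bound state, which suggests a weak oscillatory instability of the kind known in lattices [17]. We have shown only that its growth rate would be smaller than every power of $\epsilon$.
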